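\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{Short proofs of three counterexamples in quantitative multiple recurrence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short, self-contained proofs of three theorems of Donoso and Sun. They provide ergodic systems in which the multiple returns of a suitable set $A$ have measure less than $\mu(A)^{\ell}$ at every time $n\neq0$:
\begin{itemize}
\item for two commuting transformations and any $0<\ell<4$;
\item for three commuting transformations and any $\ell>0$;
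\item for two generators of a 2-step nilpotent group and any $\ell>0$.
\end{itemize}
The first is the main one. In our proof, $A$ is the event that $(a+b+c,|a-b|^2)$ takes its most likely value, where $a,b,c$ are independent random lattice points in a box.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Quantitative recurrence}

Poincar\'e's theorem guarantees that a set $A$ of positive measure returns to itself under a measure preserving transformation $T$. Khintchine \cite{K} measured the size of the returns: for any $\epsilon>0$, the times $n$ with $\mu(A\cap T^{-n}A)>\mu(A)^2-\epsilon$ form a \emph{syndetic} set, that is, one with bounded gaps. Poincar\'e's theorem was extended to several powers of $T$ by Furstenberg \cite{Fu}, and to several commuting transformations by Furstenberg and Katznelson \cite{FK}. The corresponding problem for Khintchine's theorem is the following.

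\begin{ques}
Given an ergodic system $(X,\mathcal X,\mu,T_1,\dots,T_k)$, for which $\ell$ does
\[
\mu(A\cap T_1^{-n}A\cap\dots\cap T_k^{-n}A)>\mu(A)^{\ell}-\epsilon
\]
hold for a syndetic set of $n$, whatever $A\in\mathcal X$ and $\epsilon>0$ are?
\end{ques}

For $T_i=T^i$, Bergelson, Host and Kra \cite{BHK} proved that $\ell=k+1$ works when $k\le 3$, and that no exponent works in general when $k\geq4$. For two commuting transformations, Chu \cite{Chu} proved that $\ell=4$ works and that $\ell=3$ may fail. Chu and Zorin-Kranich \cite{CZ} raised the failing exponent to $3.19$. Donoso and Sun \cite{DS} closed the gap.

\begin{thm}[\cite{DS}]\label{thm:two}
There is an ergodic system $(X,\mathcal X,\mu,T_1,T_2)$, with $T_1T_2=T_2T_1$, in which each $0<\ell<4$ admits a set $A\in\mathcal X$ satisfying
\[
\mu(A\cap T_1^{-n}A\cap T_2^{-n}A)<\mu(A)^{\ell}\qquad\text{for all }n\neq0.
\]
\end{thm}

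They also showed that every exponent can fail once a third transformation is added, or commutativity is weakened to nilpotency.

\begin{thm}[\cite{DS}]\label{thm:three}
There is an ergodic system $(X,\mathcal X,\mu,T_1,T_2,T_3)$, with $T_1,T_2,T_3$ commuting, in which each $\ell>0$ admits a set $A\in\mathcal X$ satisfying
\[
\mu(A\cap T_1^{-n}A\cap T_2^{-n}A\cap T_3^{-n}A)<\mu(A)^{\ell}\qquad\text{for all }n\neq0.
\]
\end{thm}

\begin{thm}[\cite{DS}]\label{thm:nil}
There is an ergodic system $(X,\mathcal X,\mu,T_1,T_2)$, with $\langle T_1,T_2\rangle$ 2-step nilpotent, in which each $\ell>0$ admits a set $A\in\mathcal X$ satisfying
\[
\mu(A\cap T_1^{-n}A\cap T_2^{-n}A)<\mu(A)^{\ell}\qquad\text{for all }n\neq0.
\]
\end{thm}

The original proof of Theorem \ref{thm:two} builds a corner-free subset of $\Z^2$, using digit statistics, Stirling's formula and an induction. It lifts this set to $\Z^3$ and transfers it to a nilsystem on $\T^6$, whose ergodicity comes from a theorem of Leibman. A shorter proof can be assembled from the literature. One converts Behrend's progression-free set \cite{Beh} into the graph of Ruzsa and Szemer\'edi \cite{RS}, converts the graph into a triple system as Fox, Sah, Sawhney, Stoner and Zhao do \cite{FSSSZ}, and inserts the result into the Bernoulli system of \cite{Chu}.

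We keep Chu's system and replace the whole combinatorial chain by one use of the pigeonhole principle. No progression-free set, corner-free set or graph is constructed, and nothing is encoded in digits. The only thing to be counted is the number of values of the function $(a+b+c,|a-b|^2)$ on a box. The complete proof of Theorem \ref{thm:two} consists of Lemma \ref{lem:box}, Section \ref{sec:bernoulli} and the first proof in Section \ref{sec:proofs}. The remaining material proves Theorems \ref{thm:three} and \ref{thm:nil}, both from a single subset of the circle.

\subsection{Notation and conventions}

A \emph{system} is a probability space with finitely many invertible measure preserving transformations. It is \emph{ergodic} if every set invariant under all of them has measure $0$ or $1$. We write $m$ for Lebesgue measure on $\T=\R/\Z$, which we identify with $[0,1)$, and $|u|$ for the Euclidean norm of $u\in\R^d$. Given an integer $d\geq2$, we always put
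\[
M=3^d d,\qquad Q=\{0,1,\dots,M-1\}^d.
\]

\section{Combinatorial constructions}

Both constructions rest on Behrend's observation \cite{Beh} that, for $u,h\in\R^d$,
\begin{equation}\label{eq:sphere}
|u-h|=|u|=|u+h|\quad\Longrightarrow\quad h=0.
\end{equation}
This holds because $|u-h|^2+|u+h|^2=2|u|^2+2|h|^2$.

\subsection{Three point free subsets of $Q^3$}

The next notion is that of \cite{DS}, with the variables renamed.

\begin{defn}
A set $\Lambda\subseteq Q^3$ is \emph{three point free} if any three of its elements of the form $(a,b,c)$, $(a',b,c')$, $(a,b',c')$ coincide.
\end{defn}

\begin{lem}\label{lem:box}
Some three point free set $\Lambda\subseteq Q^3$ has $\#\Lambda\geq M^{2d-3}$.
\end{lem}

\begin{proof}
On $Q^3$, the function
\[
\Phi(a,b,c)=\bigl(a+b+c,\ |a-b|^2\bigr)
\]
takes at most $(3M)^d\cdot dM^2=M^{d+3}$ values. Its largest level set $\Lambda$ therefore has at least $M^{3d}/M^{d+3}$ elements.

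Let $(a,b,c),(a',b,c'),(a,b',c')\in\Lambda$. The last two triples have the same sum, so $a'-a=b'-b$. Call this vector $h$ and put $u=a-b$. The second coordinate of $\Phi$ gives $|u|=|u+h|=|u-h|$, so $h=0$ by \eqref{eq:sphere}. The first two triples have the same sum, so $c'=c$ as well.
\end{proof}

\begin{rem}
The ingredients of $\Phi$ are known. Fixing the sum is the lifting step of \cite{DS}. Fixing $|a-b|^2$ and applying \eqref{eq:sphere} is the core of Green's corner-free sets \cite{Gr}, which grew out of work of Linial and Shraibman \cite{LS}. Alon and Shraibman \cite{AS} and Gowers and Janzer \cite{GJ} obtain Ruzsa--Szemer\'edi graphs directly from distances in a box. The saving here comes from fixing both quantities at once, which splits all of $Q^3$ into three point free sets. There is then no configuration to parametrize and no range of coordinates to adjust.
\end{rem}

\subsection{Subsets of $\T$ with few progressions}

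This subsection is not needed for Theorem \ref{thm:two}. For measurable $E\subseteq\T$, let
\[
P(E)=(m\otimes m)\{(w,h)\in\T^2:\ w-h,\ w,\ w+h\in E\}.
\]
The following lemma is due to Bergelson, Host and Kra \cite{BHK}, who deduce it from Behrend's theorem. We carry out the two steps together.

\begin{lem}\label{lem:circle}
For each $\ell>0$, some measurable $E\subseteq\T$ has $P(E)<m(E)^{\ell}$.
\end{lem}

\begin{proof}
Take $d\ge2$ with $d>3\ell$, and put $\eta=(2M)^{-d}$. For $a\in\{0,\dots,2M-1\}^d$, let $I_a$ be the interval of length $\eta$ formed by the numbers in $[0,1)$ whose first $d$ digits in base $2M$ are the entries of $a$. Let $J_a$ be its left half, open on the right. For $a,c\in Q$ there are no carries, so $J_a+J_c\subseteq I_{a+c}$.

Let $\Sigma\subseteq Q$ be a largest level set of $|a|^2$, and let $E=\bigcup_{a\in\Sigma}J_a$. Since $2^{d+1}\le 3^d$,
\[
m(E)\geq\frac{M^d}{dM^2}\cdot\frac\eta2=\frac1{2^{d+1}dM^2}\geq M^{-3}.
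\]
Suppose that $w-h\in J_a$, $w\in J_b$ and $w+h\in J_c$, with $a,b,c\in\Sigma$. Then $2w\in I_{a+c}\cap I_{2b}$, so $a+c=2b$, and \eqref{eq:sphere} gives $a=b=c$. Thus $h\in(-\eta/2,\eta/2)$ modulo $1$, and $P(E)\leq\eta<M^{-3\ell}\leq m(E)^{\ell}$.
\end{proof}

\section{Bernoulli shifts and skew products}

\subsection{A product of three shifts}\label{sec:bernoulli}

This is the system of \cite[Section 5]{Chu}, with an infinite alphabet so that it serves all values of $\ell$. Let $Y=[0,1)^{\Z}$, and let $S$ be the shift $(Sx)_i=x_{i+1}$. Give $X=Y^3$ the measure $\mu$ under which all the coordinates $x_i,y_i,z_i$ are independent and uniform, and set
\[
T_1(x,y,z)=(Sx,y,Sz),\qquad T_2(x,y,z)=(x,Sy,Sz).
\]
These maps commute and preserve $\mu$. Their product is $U=S\times S\times S^2$. If $B$ and $C$ depend on finitely many coordinates, then $B$ and $U^{-n}C$ are independent for large $n$. Hence $U$ is mixing, and the system is ergodic.

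\subsection{Two skew products}\label{sec:skew}

Fix an irrational $\alpha$, and give each torus its Lebesgue measure. Recall that the rotation of $\T^k$ by $(\beta_1,\dots,\beta_k)$ is ergodic when $1,\beta_1,\dots,\beta_k$ are rationally independent. The second system below is that of \cite{DS}, with $T_1^{-1}$ in place of $T_1^2$. The first is a two-dimensional factor of their nilpotent example.

\smallskip
(a) On $\T^2$, set
\[
T_1(x,w)=(x+\alpha,w+x),\qquad T_2(x,w)=(x+\alpha,w-x).
\]
Their commutator $T_1T_2T_1^{-1}T_2^{-1}$ is the map $R(x,w)=(x,w+2\alpha)$, which commutes with both. So $\langle T_1,T_2\rangle$ is 2-step nilpotent. A bounded function invariant under this group is $R$-invariant, so it agrees almost everywhere with a function of $x$. Invariance under $T_1$ then makes it constant. Thus the system is ergodic.

\smallskip
(b) On $\T^3$, set $T_2=T_1^{-1}$, where
\[
T_1(x,y,w)=(x+\alpha,y,w+y),\qquad T_3(x,y,w)=(x,y+\alpha,w+x).
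\]
Both $T_1T_3$ and $T_3T_1$ send $(x,y,w)$ to $(x+\alpha,y+\alpha,w+x+y+\alpha)$, so the three maps commute. For all but countably many $y$, the map $T_1$ is an ergodic rotation of $\T\times\{y\}\times\T$. A bounded invariant function therefore agrees almost everywhere with a function of $y$, and invariance under $T_3$ makes it constant. This system is also ergodic.

\section{Proofs of the main theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:two}]
We use the system of Section \ref{sec:bernoulli}. Increasing $\ell$ only strengthens the claim, so assume $1\leq\ell<4$. Choose $d\geq2$ with $(\ell-1)(d+3)<3d$, and take $\Lambda$ from Lemma \ref{lem:box}. Cut $[0,1)$ into $M^d$ equal intervals labelled by $Q$, and write $q(t)$ for the label of $t$. The set
\[
A=\{(x,y,z):\ (q(x_0),q(y_0),q(z_0))\in\Lambda\}
\]
has $\mu(A)=\#\Lambda/M^{3d}\geq M^{-(d+3)}$.

For $n\neq0$, the six entries of
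\[
(a,b,c)=(q(x_0),q(y_0),q(z_0)),\qquad (a',b',c')=(q(x_n),q(y_n),q(z_n))
\]
are independent and uniform on $Q$. A point belongs to $A\cap T_1^{-n}A\cap T_2^{-n}A$ exactly when $(a,b,c)$, $(a',b,c')$ and $(a,b',c')$ lie in $\Lambda$. As $\Lambda$ is three point free, this means that $(a,b,c)\in\Lambda$ and $(a',b',c')=(a,b,c)$. Therefore
\[
\mu(A\cap T_1^{-n}A\cap T_2^{-n}A)=\mu(A)M^{-3d}<\mu(A)M^{-(d+3)(\ell-1)}\leq\mu(A)^{\ell}.\qedhere
\]
\end{proof}

\begin{rem}
The equality in the last line is the triforce count of \cite{FSSSZ}, and the sets above also attain the quantitative bound of that paper. Put $\delta=\mu(A)$. In $\Lambda$ the pair $(a,b)$ determines $c$, so $\delta\leq M^{-d}$. Since $\log M\leq2d$, we get $(\log M)^2\leq2\log(1/\delta)$. Hence, for all $n\ne0$,
\[
\mu(A\cap T_1^{-n}A\cap T_2^{-n}A)=\delta M^{-3d}\leq\delta^4M^9\leq\delta^4\exp\bigl(13\sqrt{\log(1/\delta)}\bigr).
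\]
\end{rem}

\begin{proof}[Proof of Theorem \ref{thm:nil}]
Use system (a) of Section \ref{sec:skew}, and let $A=\T\times E$ with $E$ from Lemma \ref{lem:circle}. For $n\in\Z$ and $h_n(x)=nx+\frac{n(n-1)}2\alpha$, we have
\[
T_1^n(x,w)=(x+n\alpha,w+h_n(x)),\qquad T_2^n(x,w)=(x+n\alpha,w-h_n(x)).
\]
When $n\neq0$, the map $h_n\colon\T\to\T$ preserves $m$. So
\[
\mu(A\cap T_1^{-n}A\cap T_2^{-n}A)=P(E)<m(E)^{\ell}=\mu(A)^{\ell}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:three}]
Use system (b), and let $A=\T^2\times E$ with the same $E$. The maps $T_1^n$ and $T_2^n$ send the last coordinate to $w+ny$ and $w-ny$, and $y\mapsto ny$ preserves $m$ when $n\neq0$. So
\[
\mu(A\cap T_1^{-n}A\cap T_2^{-n}A)=P(E)<\mu(A)^{\ell},
\]
and intersecting with $T_3^{-n}A$ cannot increase the measure.
\end{proof}

\end{document}
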